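\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\var}{var}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Sharp strong Borel--Cantelli lemmata for recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $([0,1],T,\mu)$ have exponential decay of correlations for
  $L^1$ against $BV$. Let $S_n(x)$ count the times $k \leq n$ at
  which $T^k(x)$ lies in the ball of measure $m_k$ about $x$, and
  put $\Phi(n) = m_1 + \ldots + m_n$. We prove that
  $S_n \sim \Phi(n)$ almost everywhere as soon as $\Phi(n)$ grows
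  faster than $\log^* n \cdot \log\log(\log^* n)$. This growth
  condition is sharp, and there are such systems in which $S_n$
  stays bounded almost everywhere although $\Phi(n) \to \infty$.

  If $T$ is moreover piecewise monotone, with a partition of
  finite entropy, then $S_n \sim \Phi(n)$ for every non-summable
  sequence, and the law of the iterated logarithm holds when
  $m_k \to 0$.
\end{abstract}

\maketitle

\section{Recurrence}

By Poincar\'e's theorem, a typical orbit of a measure preserving
system comes back arbitrarily close to its starting point, and
Boshernitzan \cite{Bos} gave a general rate for these returns.
When the system mixes rapidly, one may hope to count them.

Throughout the paper, $T \colon [0,1] \to [0,1]$ is a Borel map
which preserves a non-atomic probability measure $\mu$, and
correlations decay exponentially for $L^1$ against $BV$. That is,
for some $c, \tau > 0$,
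\begin{equation} \label{eq:mixing}
  \biggl| \int f \circ T^n \, g \dd\mu - \int f \dd\mu \int g
  \dd\mu \biggr| \leq c e^{-\tau n} \lVert f \rVert_1 \lVert g
  \rVert_{BV}, \qquad n \geq 0,
\end{equation}
where $\lVert g \rVert_{BV} = \sup |g| + \var g$. Given numbers
$m_k \in [0,1]$, let $r_k(x)$ be the least radius for which the
open ball $B_k(x) = B(x, r_k(x))$ has measure $m_k$. (Any other
such radius changes the ball only within a fixed null set.) Put
\[
  S_n(x) = \sum_{k=1}^n \one_{B_k(x)} (T^k(x)), \qquad
  \Phi(n) = \sum_{k=1}^n m_k.
\]
A strong Borel--Cantelli lemma for recurrence is the statement
\begin{equation} \label{eq:SBC}
  \lim_{n \to \infty} \frac{S_n(x)}{\Phi(n)} = 1 \qquad
  \text{for $\mu$ almost every $x$.}
\end{equation}

For balls whose centres do not depend on $x$, the corresponding
statement holds whenever $\Phi(n) \to \infty$, see Philipp
\cite{Philipp} and Kim \cite{Kim}. Persson \cite{Persson} proved
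\eqref{eq:SBC} under the three further assumptions
\[
  \mu(B(x,r)) \leq C r^s, \quad
  m_k \geq \frac{(\log k)^{4+\varepsilon}}{k}, \quad
  \lim_{\rho \to 1^+} \limsup_{k \to \infty}
  \frac{m_k}{m_{[\rho k]}} = 1.
\]
He suggested that, at least for some systems, $\Phi(n) \to \infty$
should be enough. This would give a dichotomy, since Kirsebom,
Kunde and Persson \cite[Theorem~C]{KKP} showed that $S_n$ is
bounded almost everywhere when $\Phi$ is bounded. They also
obtained infinitely many returns, without a count, under a
condition of the form
$\limsup_n \sum_{C \log n \leq k \leq n} m_k = \infty$
\cite[Theorem~B]{KKP}.

Rodriguez Sponheimer \cite{RS1} extended Persson's theorem to
Axiom~A diffeomorphisms. Later papers relax the conditions on
$(m_k)$ by assuming more about the system. For radii independent
of $x$, He \cite{He} treats expanding maps with absolutely
continuous measures, and Levesley, Li, Simmons and Velani
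\cite{LLSV} treat piecewise linear maps. The results closest to
ours give \eqref{eq:SBC} with the error term
$O(\Phi^{1/2} (\log \Phi)^{3/2+\varepsilon})$. Persson and
Rodriguez Sponheimer \cite{PRS} prove this under an assumption on
short returns and a logarithmic upper bound on $m_k$. Huang, Li
and Velani \cite{HuangLV} prove it for Gibbs measures on
self-conformal sets when $m_k \to 0$. A central limit theorem,
again under an assumption on short returns, is proved in
\cite{RS2}. These papers also cover systems in higher dimensions,
which we do not consider.

Our first result uses nothing about the system beyond
\eqref{eq:mixing}. Let $\log^* n$ be the number of times that the
logarithm must be applied to $n$ to obtain a number at most $1$,
and for large $n$ put
\[
  \Theta(n) = \log^* n \cdot \log \log (\log^* n).
\]

\begin{theorem} \label{thm:general}
  If $\Phi(n)/\Theta(n) \to \infty$, then \eqref{eq:SBC} holds.
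  More precisely, for almost every $x$,
  \[
    S_n(x) = \Phi(n) + O \Bigl( \sqrt{\log^* n \cdot \Phi(n)
      \log\log \Phi(n)} \Bigr).
  \]
\end{theorem}

No regularity of $(m_k)$ is required, and $\Theta$ grows more
slowly than every iterate of the logarithm. So the theorem
applies to $1/k$, to $1/(k \log k)$, to
$1/(k \log k \log\log k)$, and so on.

For the usual interval maps we remove the growth condition and
find the exact size of the error. We call $T$ \emph{piecewise
monotone} if it is monotone on each element of a finite or
countable family $\mathcal{P}$ of disjoint intervals that cover
almost every point. The transfer operator $\mathcal{L}$ is defined
by $\int f \, \mathcal{L} g \dd\mu = \int f \circ T \, g \dd\mu$.

\begin{theorem} \label{thm:monotone}
  Suppose that $T$ is piecewise monotone, and that either
  $\mathcal{P}$ has finite entropy or $\mathcal{L}$ is bounded on
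  $BV$. If $\Phi(n) \to \infty$, then for almost every $x$,
  \[
    S_n(x) = \Phi(n) + O \Bigl( \sqrt{\Phi(n) \log\log \Phi(n)}
    \Bigr).
  \]
  If in addition $m_k \to 0$, then for almost every $x$ and both
  signs,
  \[
    \limsup_{n \to \infty} \frac{\pm (S_n(x) - \Phi(n))}
    {\sqrt{2 \Phi(n) \log\log \Phi(n)}} = 1.
  \]
\end{theorem}

Thus the dichotomy holds for every system satisfying
\eqref{eq:mixing} with finitely many monotone branches, and for
the Gauss map with the Gauss measure. We do not know whether the
extra assumption for infinite $\mathcal{P}$ can be dropped.

Under Persson's assumptions on the system alone, however, the
dichotomy is false, and $\Theta$ is the correct threshold.

\begin{theorem} \label{thm:examples}
  Each of the following occurs for some system satisfying
  \eqref{eq:mixing} and some non-increasing sequence $(m_k)$.
  \begin{enumerate}
  \item[(a)] $\Phi(n) \to \infty$, but $\sup_n S_n(x) < \infty$
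    for almost every $x$.
  \item[(b)] $\Phi(n) \sim \Theta(n)/48$, but
    $\liminf_n S_n(x)/\Phi(n) = 0$ for almost every $x$.
  \end{enumerate}
  In both cases one may take $\mu$ to be Lebesgue measure. One may
  instead take $T$ continuous and $\mu$ the natural measure on the
  middle third Cantor set.
\end{theorem}

As we note at the end of the paper, it follows that no condition
$\liminf \Phi/\Theta \geq A$ with $A$ finite implies
\eqref{eq:SBC}. In the Lebesgue case we have
$B(x, m_k/2) \subset B_k(x)$, so (a) also gives a failure of the
zero--one criterion for radii independent of $x$. He, Li and
Velani \cite[Section~3]{HeLV} point out the lack of a simple
example of this among ergodic systems with an Ahlfors regular
measure.

\section{Overview of the proofs}

Let $E_k = \{\, x : T^k(x) \in B_k(x) \,\}$, and write
\[
  w(a,b) = \sum_{a < k \leq b} m_k, \qquad
  D(a,b) = \sum_{a < k \leq b} (\one_{E_k} - m_k).
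\]
We call $w(a,b)$ the \emph{mass} of $(a,b]$. An interval of
integers $(t,t']$ is a \emph{block} if $t' \leq e^{\tau t/2}$.

We do not estimate the measures of $E_j \cap E_k$. We show instead
that on a block, the whole sequence $\one_{B_k(x)}(T^k(x))$ is
close in total variation to $\one_{B_k(x)}(T^k(y))$, where $y$ is
independent of $x$. For fixed $x$ this is a shrinking target
problem, for which we compute exponential moments. The idea of
freezing the centre was used for distributional limits by Conze
and Le~Borgne \cite{CL} and in \cite{RS2}.

It takes $O(\log^* n)$ blocks to reach time $n$.
Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}
by combining them with H\"older's inequality, which allows any
dependence between blocks. In Section~\ref{sec:monotone} we show
that for piecewise monotone maps the comparison survives
conditioning on the distant past, which leads to
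Theorem~\ref{thm:monotone}. In Section~\ref{sec:examples} we prove
Theorem~\ref{thm:examples} by building systems in which a single
random signal suppresses the returns in many consecutive blocks.

The letter $C$ denotes constants that depend only on the system,
and $C_I$ may also depend on an interval $I$. Intervals may be
empty or single points.

\section{Lemmata} \label{sec:lemmata}

We state four lemmata and then prove them. The first is a variant
of estimates used in \cite{PR} and \cite{KKP}.

\begin{lemma} \label{lem:decouple}
  Let $A$ be a Borel set such that
  \begin{equation} \label{eq:delta}
    | \mu(A \cap J \cap T^{-t} F) - \mu(A \cap J) \mu(F) | \leq
    \delta \mu(F)
  \end{equation}
  for all intervals $J$ and Borel sets $F$. Let
  $H \subset [0,1]^2$ be a Borel set such that each section
  $\{\, x : (x,y) \in H \,\}$ is a union of at most $N$
  intervals. Then
  \[
    \bigl| \mu \{\, x \in A : (x, T^t(x)) \in H \,\} -
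    (\mu \times \mu) (H \cap (A \times [0,1])) \bigr| \leq N\delta.
  \]
\end{lemma}

By \eqref{eq:mixing}, every interval $A$ satisfies
\eqref{eq:delta} with $\delta = 3c e^{-\tau t}$.

The second lemma concerns fixed targets. Its conditions on the
targets are void when $L = 0$.

\begin{lemma} \label{lem:targets}
  There are $\lambda_0, C > 0$ with the following property. Let
  $L \geq 0$ be an integer, and let $I_k$, $a < k \leq b$, be
  intervals such that $\mu(I_k) \leq e^{-\tau L}$, and
  $I_k \cap T^{-(j-k)} I_j = \emptyset$ whenever
  $0 < j - k \leq L$. Put $w = \sum \mu(I_k)$ and
  $Z = \sum \one_{I_k} \circ T^k - w$. Then for
  $|\lambda| \leq \lambda_0$,
  \begin{equation} \label{eq:mgf}
    \biggl| \log \int e^{\lambda Z} \dd\mu - \frac{\lambda^2 w}{2}
    \biggr| \leq C (e^{-\tau L/2} + |\lambda|) \lambda^2 w.
  \end{equation}
  With $C|\lambda|$ added to the right-hand side, the same holds
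  for $\int e^{\lambda Z} f \dd\mu$, where $f$ is any probability
  density which is a function of $T^b(x)$.
\end{lemma}

The last two lemmata are forms of the classical arguments by
dyadic chaining and by Cram\'er's change of measure.

\begin{lemma} \label{lem:chain}
  Suppose that $K \geq 1$, and that
  \[
    \mu \{ |D(a',b')| > u \} \leq 2 \exp \Bigl( -
    \frac{u^2}{K (w(a',b') + u)} \Bigr) + \delta
  \]
  for all $a \leq a' < b' \leq b$ and $u > 0$. If $W \geq w(a,b)$
  and $1 \leq v \leq W/K$, then
  \[
    \mu \Bigl\{ \max_{a \leq n \leq b} |D(a,n)| > C \sqrt{KWv}
    \Bigr\} \leq C e^{-v} + 4 \delta \sqrt{W}.
  \]
\end{lemma}

\begin{lemma} \label{lem:lower}
  Let $0 < \varepsilon < 1$, and let $v$ be large in terms of
  $\varepsilon$. If a random variable $\xi$ satisfies
  $|\log \EE e^{\lambda \xi} - \lambda^2/2| \leq \varepsilon^2
  v^2/128$ for $0 \leq \lambda \leq v$, then
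  $\PP(\xi \geq (1-\varepsilon) v) \geq e^{-v^2/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
  Let $\nu_y$ be the conditional distribution of $x$ given
  $T^t(x) = y$. By \eqref{eq:delta}, almost every $y$ satisfies
  $|\nu_y(A \cap J) - \mu(A \cap J)| \leq \delta$ for all $J$ with
  rational endpoints. Since $\mu$ has no atoms, approximation from
  inside and outside extends this to all intervals. Apply it to
  the components of the section of $H$ at $y$, and integrate
  over $y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:targets}]
  We treat both statements together, with $\iota = 0$ if $f = 1$
  and $\iota = 1$ otherwise. Put $Y_k = \one_{I_k} \circ T^k$,
  $p_k = \mu(I_k)$, $z = e^\lambda - 1$, and
  \[
    f_k = f \prod_{k < j \leq b} (1 + z Y_j), \quad
    G_k = \int f_k \dd\mu, \quad
    \beta_k = \frac{1}{G_k} \int Y_k f_k \dd\mu.
  \]
  Then $0 \leq \beta_k \leq 1$, $G_b = 1$ and
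  $G_{k-1} = (1 + z\beta_k) G_k$. In particular
  $G_j \leq e^{|\lambda|(j-k)} G_k$ for $j \geq k$. Telescoping
  gives $f_k = f + z \sum_{j > k} Y_j f_j$, so
  \[
    (\beta_k - p_k) G_k = \int (Y_k - p_k) f \dd\mu + z
    \sum_{k < j \leq b} \int (Y_k - p_k) Y_j f_j \dd\mu.
  \]
  By \eqref{eq:mixing}, the first integral has modulus at most
  $C \iota e^{-\tau(b-k)} G_b$. Since $Y_j f_j$ is a non-negative
  function of $T^j(x)$, the $j$th integral in the sum has modulus
  at most $C e^{-\tau(j-k)} \beta_j G_j$. If $j - k \leq L$, then
  $Y_k Y_j = 0$, and the modulus is
  $p_k \beta_j G_j \leq e^{-\tau L} \beta_j G_j$. Taking
  $\lambda_0 \leq \tau/2$, we get
  \[
    |\beta_k - p_k| \leq C \iota e^{-\tau(b-k)/2} + C |\lambda|
    \sum_{l=1}^{b-k} e^{\tau l/2 - \tau \max(l,L)} \beta_{k+l}.
  \]
  Hence $\Delta = \sum |\beta_k - p_k|$ satisfies
  $\Delta \leq C\iota + C |\lambda| e^{-\tau L/2} (w + \Delta)$.
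  For small $\lambda_0$ this gives
  $\Delta \leq C\iota + C |\lambda| e^{-\tau L/2} w$. Finally,
  \begin{align*}
    \log G_a = \sum \log(1 + z\beta_k)
    &= \sum \log(1 + z p_k) + O(|\lambda| \Delta) \\
    &= zw + O(\lambda^2 e^{-\tau L} w + |\lambda| \Delta).
  \end{align*}
  The lemma follows, because
  $G_a = e^{\lambda w} \int e^{\lambda Z} f \dd\mu$ and
  $z = \lambda + \lambda^2/2 + O(|\lambda|^3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
  Put $u = \sqrt{KWv}$, so that $1 \leq \sqrt{W} \leq u \leq W$,
  and choose $l_0 \geq 0$ with $W/u \leq 2^{l_0} < 2W/u$. Let
  $n(0) = a$, and for $0 < \xi \leq 1$ let $n(\xi)$ be the largest
  $n \in [a,b]$ with $w(a,n) \leq \xi W$. For $0 \leq l \leq l_0$,
  the points $n(i2^{-l})$ cut $(a,b]$ into $2^l$ intervals, each
  of mass at most $2^{-l} W + 1 \leq 3 \cdot 2^{-l} W$.

  Let $u_l = 3 \cdot 2^{-l/4} u$, and note that
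  $u_l \leq 6 \cdot 2^{-l} W$. The set where $|D| > u_l$ on some
  interval of some level $l$ has measure at most
  \[
    \sum_{l=0}^{l_0} 2^l \bigl( 2 \exp(-2^{l/2} v) + \delta \bigr)
    \leq C e^{-v} + 4 \delta \sqrt{W}.
  \]
  Outside this set, the binary expansion of $i$ gives
  $|D(a, n(i2^{-l_0}))| \leq \sum u_l \leq Cu$ for all $i$. The
  mass between two consecutive such points is at most $2u$. Since
  $S_n$ and $\Phi(n)$ are non-decreasing, it follows that
  $|D(a,n)| \leq (C+2) u$ for all $n \in [a,b]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
  Put $\Lambda(\lambda) = \log \EE e^{\lambda\xi}$,
  $\eta = \varepsilon v/4$ and $\lambda = v - 3\eta$. Let
  $\mathbb{Q}$ have density $e^{\lambda\xi - \Lambda(\lambda)}$.
  By Markov's inequality,
  \[
    \mathbb{Q}(\pm(\xi - \lambda) > \eta) \leq \exp \bigl(
    \Lambda(\lambda \pm \eta) - \Lambda(\lambda) \mp \eta\lambda -
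    \eta^2 \bigr) \leq e^{-\eta^2/4}.
  \]
  So $\mathbb{Q}(|\xi - \lambda| \leq \eta) \geq 1/2$ for large
  $v$, and
  \[
    \PP(\xi \geq \lambda - \eta) \geq \tfrac12
    e^{\Lambda(\lambda) - \lambda(\lambda + \eta)} \geq \tfrac12
    e^{-(\lambda + \eta)^2/2} \geq e^{-v^2/2}. \qedhere
  \]
\end{proof}

\section{Proof of Theorem~\ref{thm:general}} \label{sec:general}

Since $B(x,r) \subset B(x', r + |x - x'|)$, the function $r_k$ is
$1$-Lipschitz, and so both functions $x \pm r_k(x)$ are
non-decreasing. Therefore $\{\, x : y \in B_k(x) \,\}$ is an
interval for every $y$. Lemma~\ref{lem:decouple} gives
\begin{equation} \label{eq:Ek}
  |\mu(E_k) - m_k| \leq C e^{-\tau k}.
\end{equation}

For a block $(t,t']$, consider the vector
\[
  Y(x,y) = \bigl( \one_{B_k(x)} (T^k(y)) \bigr)_{t < k \leq t'}.
\]
For any set $\Gamma$ of vectors, let $H$ be the set of $(x,y)$
such that
$(\one_{B_k(x)} (T^{k-t}(y)))_{t < k \leq t'} \in \Gamma$. Each
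section of $H$ is a Boolean combination of at most $t'$ intervals,
hence a union of at most $2t'+1$ intervals. If $A$ satisfies
\eqref{eq:delta}, then Lemma~\ref{lem:decouple} and the invariance
of $\mu$ yield
\begin{multline} \label{eq:block}
  \bigl| \mu \{\, x \in A : Y(x,x) \in \Gamma \,\} \\ -
  (\mu \times \mu) \{\, (x,y) : x \in A, \ Y(x,y) \in \Gamma \,\}
  \bigr| \leq C e^{\tau t/2} \delta.
\end{multline}

\begin{proposition} \label{prop:tail}
  For all large $a$, all $b > a$ and all $u > 0$,
  \[
    \mu \{ |D(a,b)| > u \} \leq 2 \exp \Bigl( - \frac{u^2}{C
      \log^* b \cdot (w(a,b) + u)} \Bigr) + C e^{-\tau a/2}.
  \]
\end{proposition}

\begin{proof}
  Let $t_0 = a$ and $t_{i+1} = \min(b, [e^{\tau t_i/2}])$. For
  large $t$, two applications of $t \mapsto [e^{\tau t/2}]$ give
  at least $e^t$. Hence these points cut $(a,b]$ into
  $q \leq 2 \log^* b$ blocks.

  Apply \eqref{eq:block} with $A = [0,1]$ to each block. By
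  maximal coupling, on an extension of the probability space there
  are variables $\tilde D_i$ such that
  $\PP(\tilde D_i \neq D(t_i, t_{i+1})) \leq C e^{-\tau t_i/2}$,
  and $\tilde D_i$ is distributed as
  \[
    \sum_{t_i < k \leq t_{i+1}} \bigl( \one_{B_k(x)} (T^k(y)) -
    m_k \bigr)
  \]
  under $\mu \times \mu$. We use Lemma~\ref{lem:targets} with
  $L = 0$ for each fixed $x$. With $w = w(a,b)$ and
  $|\lambda| \leq \lambda_0$, H\"older's inequality gives
  \[
    \EE \exp \Bigl( \frac{\lambda}{q} \sum_i \tilde D_i \Bigr)
    \leq \prod_i \bigl( \EE e^{\lambda \tilde D_i} \bigr)^{1/q}
    \leq e^{C \lambda^2 w/q}.
  \]
  Now use Markov's inequality with $\lambda = \pm u/(C'(w+u))$,
  where $C' = \max(2C, 1/\lambda_0)$, and add the probabilities
  that the couplings fail.
\end{proof}

Suppose now that $\Phi/\Theta \to \infty$. Since $u/\log\log u$ is
increasing for large $u$, we have
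\begin{equation} \label{eq:small}
  \log^* n \cdot \log\log \Phi(n) = o(\Phi(n)).
\end{equation}
Put $\Psi(n) = \Phi(n) \log^* n$, and let $N_r$ be the least $n$
with $\Psi(n) \geq 2^r$. Then $\Psi(N_r) \sim 2^r$ and
$N_r \geq 2^{r/2}$. Since $\Phi \leq \Psi \leq \Phi^2$ eventually,
we also have $\log\log \Phi(N_r) \sim \log r$.

Apply Lemma~\ref{lem:chain} on $(N_{r-1}, N_r]$ with
$K = C \log^* N_r$, $W = \Phi(N_r)$, $v = 2 \log r$ and
$\delta = C e^{-\tau N_{r-1}/2}$. For large $r$ this is allowed by
Proposition~\ref{prop:tail} and \eqref{eq:small}. The resulting
bounds are summable in $r$, so almost everywhere
\[
  \max_{N_{r-1} \leq n \leq N_r} |D(N_{r-1}, n)| = O \bigl(
  \sqrt{2^r \log r} \bigr).
\]
Adding these estimates, we get
$D(0,n) = O(\sqrt{\Psi(n) \log\log \Phi(n)})$. By
\eqref{eq:small} this is $o(\Phi(n))$, and
Theorem~\ref{thm:general} is proved.

\section{Proof of Theorem~\ref{thm:monotone}}
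\label{sec:monotone}

We first make the balls piecewise constant in $x$. Let
$\mathcal{Q}_k$ be a partition of $[0,1]$ into $k^2$ intervals of
equal measure. Pick a point $x_Q$ in each $Q \in \mathcal{Q}_k$,
and put $B_k'(x) = B_k(x_Q)$ for $x \in Q$. For each $y$, the set
$\{\, x : y \in B_k'(x) \,\}$ is an interval, and it differs from
the interval $\{\, x : y \in B_k(x) \,\}$ only within two elements
of $\mathcal{Q}_k$. By Lemma~\ref{lem:decouple}, replacing $B_k$
by $B_k'$ changes $E_k$ by a set of measure at most
$2k^{-2} + C e^{-\tau k}$. Hence it changes $S_n(x)$ by $O(1)$ for
almost every $x$. We make this replacement throughout the section
and drop the primes. The estimate \eqref{eq:block} remains true.

Let $\cG_s$ be the algebra generated by the sets $E_k$ with
$k \leq s$. For an interval $I$ of positive measure, let $\mu_I$
be the normalised restriction of $\mu$ to $I$.

\begin{proposition} \label{prop:past}
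  Let $(t,t']$ be a block, $s = [t^{1/4}]$, and
  $X = (\one_{E_k})_{k \leq s}$. The total variation distance
  between the law of $(X(x), Y(x,x))$ under $\mu_I$ and the law of
  $(X(x), Y(x,y))$ under $\mu_I \times \mu$ is at most
  $C_I t^{-2/3}$.
\end{proposition}

\begin{proof}
  It is enough to partition a set of measure at least
  $1 - t^{-2/3}$ into $e^{o(t)}$ sets $A$, such that $X$ is
  constant on each $A$ and \eqref{eq:delta} holds with
  $\delta = e^{-\tau t + o(t)}$. Indeed, the sets $A \cap I$ then
  satisfy \eqref{eq:delta} too, and we may sum \eqref{eq:block}
  over them.

  Take a partition of $[0,1]$ into $O(s^3)$ intervals such that
  for $k \leq s$, each element of $\mathcal{Q}_k$ and each ball
  $B_k(x)$ is a union of its elements. Then $X$ is constant on
  every set
  \begin{equation} \label{eq:cell}
    R_0 \cap T^{-1} R_1 \cap \ldots \cap T^{-s} R_s,
  \end{equation}
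  where the $R_k$ are elements of this partition.

  Suppose that $\mathcal{L}$ is bounded on $BV$. We let $A$ run
  through the sets \eqref{eq:cell}, of which there are at most
  $(Cs^3)^{s+1} = e^{o(t)}$. For any interval $J$, the function
  \[
    \mathcal{L}^s \one_{A \cap J} = \one_{R_s} \mathcal{L} \bigl(
    \one_{R_{s-1}} \cdots \mathcal{L} (\one_{R_0 \cap J}) \bigr)
  \]
  has $BV$ norm at most $C^{s+1}$. By \eqref{eq:mixing}, we may
  take $\delta = C^{s+1} e^{-\tau(t-s)}$.

  Suppose instead that $\mathcal{P}$ has entropy less than
  $h_0 < \infty$. The elements of
  $\bigvee_{k=0}^{s-1} T^{-k} \mathcal{P}$ are intervals on which
  $T, \ldots, T^s$ are monotone, and this partition has entropy at
  most $s h_0$. By Markov's inequality, the elements of measure
  less than $\exp(-h_0 s t^{2/3})$ have total measure at most
  $t^{-2/3}$. There are at most $\exp(h_0 t^{11/12})$ other
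  elements, and the sets \eqref{eq:cell} cut each of them into
  $O(s^4)$ intervals. We let $A$ run through these intervals.
\end{proof}

Equivalently, the conditional law of $Y(x,x)$ given $\cG_s$ is, in
the mean, within $C_I t^{-2/3}$ of a mixture of the laws of
$Y(x, \cdot)$, $x \in I$. The mixture depends on the atom of
$\cG_s$.

Call an interval $I$ of positive measure \emph{$L$-admissible} if
there is a $k_0$ such that for all $x \in I$, the intervals
$B_k(x)$, $k > k_0$, satisfy the conditions of
Lemma~\ref{lem:targets} with this $L$. The interval $[0,1]$ is
always $0$-admissible.

If $m_k \to 0$, then for each $L$ countably many $L$-admissible
intervals cover almost every point. To see this, note that
Lemma~\ref{lem:decouple} applied to the diagonal gives
$\mu\{T^l(x) = x\} \leq \mu\{T^{nl}(x) = x\} \to 0$ as
$n \to \infty$. So almost every $x$ is non-periodic. By piecewise
monotonicity, all iterates of $T$ are continuous at almost every
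$x$. Also, for almost every $x$, all one-sided neighbourhoods of
$x$ have positive measure. For such $x$ there are intervals
$x \in I \subset I'$ with rational endpoints such that
$I' \cap T^{-l} I' = \emptyset$ for $1 \leq l \leq L$, and such
that $I$ and both components of $I' \setminus I$ have positive
measure. Any $B_k(x')$ lies in an interval of measure at most
$m_k + k^{-2}$ containing $x'$. Hence, for large $k$, we have
$B_k(x') \subset I'$ for all $x' \in I$, and $I$ is
$L$-admissible.

The next proof uses successive couplings in the manner of Berkes
and Philipp \cite{BP}.

\begin{proposition} \label{prop:mgf}
  Let $I$ be $L$-admissible and put $h = L+2$. Let $a$ be large in
  terms of $I$ and $L$, let $b > a$, and put $w = w(a,b)$. On an
  extension of $(I, \mu_I)$ there is a variable $\tilde D$ with
  $\PP(\tilde D \neq D(a,b)) \leq C_I a^{-2/3}$, such that for
  $|\lambda| \leq \lambda_0/h$,
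  \[
    \Bigl| \log \EE \bigl( e^{\lambda \tilde D} \bigm|
    \cG_{a^{1/4}} \bigr) - \frac{\lambda^2 w}{2} \Bigr| \leq
    \frac{C \lambda^2 w}{h}.
  \]
\end{proposition}

\begin{proof}
  Cut $(a,b]$ at the points $a^4, a^{16}, a^{64}, \ldots$, and
  number the pieces in order. The pieces in some residue class
  modulo $h^2$ have total mass $w_2 \leq w/h^2$. Call them the
  second family. The first family consists of the maximal runs of
  the other pieces, and has mass $w_1 = w - w_2$. For large $a$,
  each family consists of blocks $(t_i, t_i']$ with $t_1 \geq a$
  and $t_{i+1} \geq (t_i')^4$.

  Consider one family, and adjoin independent uniform variables
  $U_i$. By Proposition~\ref{prop:past} and maximal coupling on
  each atom of $\cG_{t_i^{1/4}}$, there is a function $\tilde D_i$
  of $U_i$ and $(\one_{E_k})_{k \leq t_i'}$ with two properties.
  It equals $D(t_i, t_i')$ except with probability
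  $C_I t_i^{-2/3}$. Its conditional law given $\cG_{t_i^{1/4}}$
  and $U_1, \ldots, U_{i-1}$ is a mixture of laws that satisfy
  \eqref{eq:mgf} with mass $w(t_i, t_i')$, and so it satisfies
  \eqref{eq:mgf} itself.

  This conditioning determines
  $\tilde D_1, \ldots, \tilde D_{i-1}$. Taking conditional
  expectations one block at a time, starting with the last, we
  find that
  $\log \EE (\exp(\lambda \sum_i \tilde D_i) \mid \cG_{a^{1/4}})$
  satisfies \eqref{eq:mgf} with the mass of the family. Denote
  this function by $\Lambda_1(\lambda)$ for the first family and
  $\Lambda_2(\lambda)$ for the second.

  Let $\tilde D$ be the sum of the $\tilde D_i$ over both
  families, and let $g = h/(h-1)$. By H\"older's inequality with
  exponents $g$ and $h$, the quantity
  $\log \EE (e^{\lambda \tilde D} \mid \cG_{a^{1/4}})$ lies
  between
  \[
    g \Lambda_1(\lambda/g) - \frac{\Lambda_2(-(h-1)\lambda)}{h-1}
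    \qquad \text{and} \qquad \frac{\Lambda_1(g\lambda)}{g} +
    \frac{\Lambda_2(h\lambda)}{h}.
  \]
  The terms with $\Lambda_1$ are $(\frac12 + O(1/h)) \lambda^2 w$,
  and those with $\Lambda_2$ are
  $O(h \lambda^2 w_2) = O(\lambda^2 w/h)$.
\end{proof}

We now prove Theorem~\ref{thm:monotone}. Fix $\rho > 1$, and let
$N_r$ be the least $n$ with $\Phi(n) \geq \rho^r$. Then
$N_r \geq \rho^r$ and
$w_r := w(N_r, N_{r+1}) \sim (\rho - 1)\rho^r$. Write
$\psi(n) = \sqrt{2\Phi(n) \log\log \Phi(n)}$.

\subsection*{The error term}
Take $I = [0,1]$ and $L = 0$ in Proposition~\ref{prop:mgf}. With
Markov's inequality, this gives the assumption of
Lemma~\ref{lem:chain} on $(N_r, N_{r+1}]$ with $K = C$ and
$\delta = C\rho^{-2r/3}$. We take $W = w_r$ and $v = 2\log r$, and
conclude that almost everywhere, for all large $r$,
\begin{equation} \label{eq:osc}
  \max_{N_r \leq n \leq N_{r+1}} |D(N_r, n)| \leq C \sqrt{w_r \log
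    r},
\end{equation}
where $C$ does not depend on $\rho$. Adding these estimates for
$\rho = 2$ gives the first statement of the theorem, in the form
\begin{equation} \label{eq:bounded}
  \limsup_{n \to \infty} |D(0,n)|/\psi(n) \leq C.
\end{equation}

Assume from now on that $m_k \to 0$. Fix $0 < \varepsilon < 1$,
take $L$ large in terms of $\varepsilon$, and let $I$ be
$L$-admissible. It is enough to work almost everywhere on $I$. We
treat $D$, and the same argument applies to $-D$.

\subsection*{The upper bound}
Apply Proposition~\ref{prop:mgf} with $a = [\rho^{r/2}]$ and
$b = N_r$, so that $w \sim \rho^r$. Markov's inequality with
$\lambda = \sqrt{2 (\log r)/w}$ gives, for large $r$,
\[
  \mu_I \bigl\{ D(a, N_r) > (1+\varepsilon) \sqrt{2w \log r}
  \bigr\} \leq r^{-1-\varepsilon} + C_I a^{-2/3}.
\]
This is summable in $r$, and $|D(0,a)| \leq a = o(\psi(N_r))$.
Together with \eqref{eq:osc} we obtain
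$\limsup D(0,n)/\psi(n) \leq 1 + \varepsilon + C\sqrt{\rho - 1}$.
Now let $\varepsilon \to 0$ and $\rho \to 1$.

\subsection*{The lower bound}
We claim that almost every point of $I$ lies in infinitely many of
the sets
\[
  A_r = \bigl\{ D(N_r, N_{r+1}) \geq (1-\varepsilon) \sqrt{2 w_r
    \log r} \bigr\}.
\]
By \eqref{eq:bounded}, this gives
$\limsup D(0,n)/\psi(n) \geq (1-\varepsilon)\sqrt{1 - 1/\rho} -
C/\sqrt{\rho}$, and letting $\varepsilon \to 0$ and
$\rho \to \infty$ completes the proof.

Put $t_i = 2^{4^i}$. Let $\mathcal{R}_i$ be the set of $r$ with
$(N_r, N_{r+1}] \subset (t_i, t_{i+1}]$, and call $r$ \emph{long}
if $N_r < t_i < N_{r+1}$ for some $i$. The series $\sum 1/r$
diverges over the long $r$, or else over
$\bigcup_i \mathcal{R}_i$.

In the first case, keep every third long $r$, in such a way that
the series still diverges. If $r < r'$ are kept, then two of the
points $t_i$ lie between $N_{r+1}$ and $N_{r'}$, so
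$A_r \in \cG_{N_{r'}^{1/4}}$. Use Proposition~\ref{prop:mgf} on
$(N_r, N_{r+1}]$, and Lemma~\ref{lem:lower} with
$\xi = \tilde D/\sqrt{w_r}$ and $v = \sqrt{2\log r}$. For large
$r$ we get
\[
  \mu_I (A_r \mid \cG_{N_r^{1/4}}) \geq 1/r - e_r,
\]
where $e_r \geq 0$ and $\int e_r \dd\mu_I \leq C_I N_r^{-2/3}$.
Thus $\sum e_r < \infty$ almost everywhere, and the claim follows
from L\'evy's conditional Borel--Cantelli lemma.

In the second case, let $i$ be large and fix $x \in I$. For
$r \in \mathcal{R}_i$, define a set $A_r(x)$ of points $y$ as we
defined $A_r$, but with $\one_{B_k(x)}(T^k(y))$ in place of
$\one_{E_k}$. The sets $A_{r'}(x)$ with $r' > r$ are determined by
$T^{N_{r+1}}(y)$. By the second part of Lemma~\ref{lem:targets}
and by Lemma~\ref{lem:lower}, the set $A_r(x)$ has conditional
probability at least $1/r$ given that none of these later events
occurs. Therefore
\[
  \mu \Bigl( \bigcup_{r \in \mathcal{R}_i} A_r(x) \Bigr) \geq q_i
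  := 1 - \prod_{r \in \mathcal{R}_i} (1 - 1/r).
\]
By Proposition~\ref{prop:past} for the block $(t_i, t_{i+1}]$, the
set $\bigcup_{r \in \mathcal{R}_i} A_r \in \cG_{t_{i+1}}$ has
conditional $\mu_I$-probability at least $q_i - e_i$ given
$\cG_{t_{i-1}}$, where $e_i \geq 0$ and
$\int e_i \dd\mu_I \leq C_I t_i^{-2/3}$. The series $\sum q_i$
diverges along the even or along the odd $i$, and L\'evy's lemma
again proves the claim.

\section{Rapidly mixing systems with few returns}
\label{sec:examples}

In this section we prove Theorem~\ref{thm:examples}. Let $\Omega$
be the space of arrays of independent fair bits $\omega(t,i)$,
where $t \geq 0$ is called the \emph{time} and $i \geq 1$ the
\emph{row}. Let $(\sigma\omega)(t,i) = \omega(t+1,i)$, and write
$f_t = f \circ \sigma^t$ for a function $f$ on $\Omega$. Let
$\cF_n$ be generated by the bits of time at least $n$. To take a
\emph{fresh} bit means to take $\omega(0,i)$, where $i$ is the
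first row not yet used.

The map $T$ will be the shift $\sigma$, seen through a coding
$X \colon \Omega \to \{0,1\}^{\mathbb{N}}$ which we build in steps
$j = 1, 2, \ldots$. Put
\[
  n_0 = 1, \qquad n_1 = 4, \qquad M_j = 2^{n_j}, \qquad
  n_{j+1} = M_j^3 \quad (j \geq 1).
\]

\subsection*{Parameters}
The steps are grouped into rounds $r = 1, 2, \ldots$. Round $r$
consists of $d = d_r$ \emph{steering} steps followed by one
\emph{recording} step. It has parameters $K = K_r$ and $w = w_r$,
a \emph{signal} $s$ made of fresh bits at the start of the round,
and a rule $\phi(s,i)$ defined for $0 \leq i < K$. For the two
parts of the theorem we choose them as follows.
\begin{enumerate}
\item[(a)] $K = d = 2^r$ and $w = 1/(6K)$. The signal is uniform
  on $\{0, \ldots, K-1\}$. We put $\phi(s,i) = s$ if
  $K-1 \in \{s,i\}$, and $\phi(s,i) = i$ otherwise. The round is
  \emph{successful} if $s \neq K-1$, and then
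  $\phi(s,i) \neq K-1$ for all $i$.
\item[(b)] $K$ is the least power of two with $K \geq 4r^{1/3}$,
  $d = 2^{r^2}$ and $w = \frac18 \log(K/2)$. The signal is uniform
  on $\{0, \ldots, K^3-1\}$. We put $\phi(s,i) = s$ if $s < K$,
  and $\phi(s,i) = i$ otherwise. The round is \emph{successful} if
  $s = 0$, and then $\phi(s,i) = 0$ for all $i$.
\end{enumerate}
In both cases, if $i$ is uniform on $\{0, \ldots, K-1\}$ and
independent of $s$, then $\phi(s,i)$ is uniform too. The
probability $\gamma = \PP(\phi(s,i) \neq i)$ is at most $2/K$ in
case (a) and at most $K^{-2}$ in case (b). A step $j$ of round $r$
has $j \geq r$, so $K \leq n_j$ and $1/(6n_j) \leq w \leq n_j$.

Let $N_0 = 0$. Let $N_j = n_j + [w M_j^2]$ for a steering step and
$N_j = n_j$ for a recording step. We use the non-increasing
sequence
\[
  m_k = M_j^{-2} \qquad \text{for } N_{j-1} < k \leq N_j.
\]
Up to errors that are summable in $j$, a steering step adds $w$ to
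$\Phi$ and a recording step adds nothing. In case (a) each round
adds $1/6$, so $\Phi(n) \to \infty$. In case (b), a step $j$ of
round $r$ has
$w \sim \frac{1}{24} \log r \sim \frac{1}{48} \log\log j$. From
$n_{j+1} \geq e^{n_j}$ and $\log(4n_{j+1}) \leq 4n_j$ we get
$\log^* n_j = j + O(1)$. Hence $\Phi(n) \sim \Theta(n)/48$.

\subsection*{The coding}
Starting from the empty word $X^0$, step $j$ extends $X^{j-1}$ to
a binary word $X^j$ of a fixed length at most $n_{j+1}$, such that
\begin{enumerate}
\item[(i)] $X^j$ depends only on bits of time less than $n_{j+1}$
  in the rows used so far;
\item[(ii)] $X^j$ is uniformly distributed and independent of
  $\cF_{n_j}$.
\end{enumerate}
Each step begins by extending $X^{j-1}$ with fresh bits to a word
$V = V^j$ of length $n_j$. Thus $V$ is uniform, is independent of
$\cF_{n_{j-1}}$, and depends only on times less than $n_j$.

In a \emph{recording} step, let $F$ be the set of positions
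$(t,i)$ with $t < n_j$ in the rows used so far. There are at most
$10 n_j$ such rows, so $\# F \leq n_{j+1}$. As a function on
$\{0,1\}^F$, the word $V$ has fibres of equal size. We may
therefore extend it to a bijection
$X^j \colon \{0,1\}^F \to \{0,1\}^{\# F}$. Then (i) and (ii) hold.

In a \emph{steering} step, write $M = M_j$ and identify words of
length $n_j$ with elements of $G = \mathbb{Z}/M\mathbb{Z}$ by
binary expansion. Let $\eta \in G$ be made of fresh bits, and put
\[
  U = \bigl\{\, \eta_t + e : n_j < t \leq N_j, \ V_t = V, \ e \in
  \{-1,0,1\} \,\bigr\}.
\]
This is the set that we would like to avoid. List first the
elements of $G \setminus U$ and then those of $U$, both in the
cyclic order starting from $\eta_{n_j}$. Call this list
$\pi(0), \ldots, \pi(M-1)$. It is determined by $V$ and
$\cF_{n_j}$. Write $\eta = \pi(iM/K + i')$ with $0 \leq i < K$ and
$0 \leq i' < M/K$, and define
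\[
  \theta = \pi \bigl( \phi(s,i) M/K + i' \bigr), \qquad
  X^j = (V, \theta).
\]
Property (i) holds since $N_j + n_j \leq n_{j+1}$.

The main point is that these words do not reveal the signal: $V$
is independent of $s$ at every step of the round. At the first
step this holds since $s$ is fresh. Suppose that it holds at a
steering step $j$. Adding a fixed $g \in G$ to every $\eta_t$ is a
measure preserving transformation of $\Omega$. It fixes $s$ and
all $V_t$, and replaces $\pi$ by $\pi + g$. So it fixes $(i,i')$
and replaces $\theta$ by $\theta + g$. Hence $\theta$ is uniform
given $(V,s)$. It follows that $X^j$, and then $V^{j+1}$, is
independent of $s$.

Thus $V$, $s$, $\eta$ and $\cF_{n_j}$ are independent, and
$(i,i')$ is uniform given $V$, $s$ and $\cF_{n_j}$. Therefore
$\PP(\theta \neq \eta) = \gamma$, and for every word $\xi$ of
length $2n_j$,
\begin{equation} \label{eq:uniform}
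  \PP(X^j = \xi \mid \cF_{n_j}) = M^{-2}, \qquad
  \PP(X^j = \xi \mid \cF_{n_j}, s) \leq K M^{-2}.
\end{equation}
In particular (ii) holds.

\subsection*{The system}
The limit $X$ of the words $X^j$ is continuous, and the recording
steps make it injective. It sends $\PP$ to the fair coin measure,
so its compact image is all of $\{0,1\}^{\mathbb{N}}$. Hence
$X \sigma X^{-1}$ is a continuous map that preserves this measure.
We carry it to $[0,1]$ in one of two ways. Using
$\xi \mapsto \sum \xi_i 2^{-i}$ and ignoring a countable set, we
get a map $T$ that preserves Lebesgue measure. Using
$\xi \mapsto \sum 2\xi_i 3^{-i}$ and interpolating linearly in the
gaps, we get a continuous map $T$ that preserves the Cantor
measure.

In either case, the words of length $n$ correspond in
lexicographic order to $2^n$ intervals $Q$ of measure $2^{-n}$. If
$n_{j-1} \leq n \leq n_j$, then the first $n$ letters of $X$
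belong to $V^j$ and are independent of $\cF_n$. So every $Q$ is
independent of $T^n(x)$. Subtracting from $g$ its mean on each
$Q$, we see that the left-hand side of \eqref{eq:mixing} is at
most
\[
  \sum_Q \bigl( \sup_Q g - \inf_Q g \bigr) \int_Q |f| \circ T^n
  \dd\mu \leq 2^{-n} \lVert f \rVert_1 \var g.
\]
Thus \eqref{eq:mixing} holds, and with it \eqref{eq:Ek}.

\subsection*{Counting the returns}
Since $\sum n_j M_j^{-2} < \infty$, it follows from \eqref{eq:Ek}
that almost surely only finitely many returns occur in
$\bigcup_j (N_{j-1}, n_j]$. It remains to consider the times
$n_j < t \leq N_j$ of a steering step.

Let $R$ be the number of these times with $V_t = V$. Given $V$,
this is a sum of at most $wM^2$ indicators of mean $1/M$, and two
of them are independent if their times are at least $n_j$ apart.
So its mean is at most $wM$ and its variance at most $2n_j wM$,
and
\[
  \PP(R > 2wM) \leq 2n_j/(wM) \leq 12 n_j^2/M_j.
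\]
Suppose that $R \leq 2wM$. In case (a) we then have
$\# U \leq 3R \leq M/K$. In case (b), condition on all $V_t$. The
$\eta_t$ remain independent and uniform, so $\#(G \setminus U)$
has mean
\[
  M (1 - 3/M)^R \geq M e^{-8w} = 2M/K.
\]
Changing one $\eta_t$ changes $\#(G \setminus U)$ by at most $3$,
so its variance is at most $9R$ by the Efron--Stein inequality.
Hence $\#(G \setminus U) \geq M/K$ except with probability at most
$18 n_j^3/M_j$.

In a successful round, these bounds on $U$ imply
$\theta \notin U$, by the definition of $\pi$. The exceptional
probabilities are summable in $j$, and so is
$\PP(\theta \in \{0, M-1\}) = 2/M_j$. So almost surely we have
$\theta \notin U \cup \{0, M-1\}$ at all but finitely many
steering steps of successful rounds.

Consider such a step, and a return at a time $t \in (n_j, N_j]$.
Since $m_t = M^{-2}$, the words $(V,\theta)$ and $(V_t, \theta_t)$
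are almost surely equal or adjacent in lexicographic order. As
$\theta \notin \{0, M-1\}$, this means that $V_t = V$ and
$\theta - \theta_t \in \{-1,0,1\}$. As $\theta \notin U$, we must
have $\theta_t \neq \eta_t$. So the number of returns in
$(n_j, N_j]$ is at most
\[
  Z_j = \# \bigl\{\, t \in (n_j, N_j] : \theta_t \neq \eta_t, \
  V_t = V, \ \theta - \theta_t \in \{-1,0,1\} \,\bigr\}.
\]
Here $V_t$, $\theta_t$ and $\eta_t$ are $\cF_{n_j}$-measurable,
$\PP(\theta_t \neq \eta_t) = \gamma$, and $s$ is independent of
$\cF_{n_j}$. Hence \eqref{eq:uniform} gives
\begin{equation} \label{eq:Z}
  \EE Z_j \leq 3\gamma w, \qquad \EE(Z_j \mid s) \leq 3K\gamma w.
\end{equation}

In case (a), almost surely all but finitely many rounds are
successful, since $\sum 2^{-r} < \infty$. Moreover
$\sum_j \EE Z_j \leq \sum_r 2^{-r}$ by \eqref{eq:Z}. So there are
almost surely only finitely many returns, which proves (a).

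In case (b), the rounds are successful independently of each
other, with probabilities $K_r^{-3} \geq 1/(512 r)$. So almost
surely infinitely many are successful. Put $W_r = d_r w_r$, and
let $b_r$ be the value of $N_j$ at the last step of round $r$.
Then $\Phi(b_r) \sim W_r$ and
$\sum_r \Phi(b_{r-1})/W_r < \infty$. By \eqref{eq:Ek}, it follows
that $S_{b_{r-1}} = o(W_r)$ almost surely. Let $Z^{(r)}$ be the
sum of $Z_j$ over the steering steps of round $r$ if the round is
successful, and zero otherwise. By \eqref{eq:Z},
\[
  \sum_r \frac{\EE Z^{(r)}}{W_r} \leq \sum_r 3 K_r^{-4} < \infty,
\]
so $Z^{(r)} = o(W_r)$ almost surely. Hence
$S_{b_r}/\Phi(b_r) \to 0$ along the successful rounds. This proves
(b), and with it Theorem~\ref{thm:examples}.

\begin{remark}
  Let $A > 0$. In example (b), change $m_k$ to $1$ for
  $[A \log\log j]$ values of $k$ in $(N_{j-1}, n_j]$, for all
  large $j$. This adds $(A + o(1)) \Theta(n)$ to both $S_n$ and
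  $\Phi(n)$. For the new sequence $\lim \Phi/\Theta > A$, while
  $\liminf S_n/\Phi(n) < 1$ almost everywhere. So the infinite
  limit in Theorem~\ref{thm:general} cannot be replaced by any
  finite lower bound.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} I. Berkes and W. Philipp, \emph{Approximation
    theorems for independent and weakly dependent random vectors},
  Ann. Probab. 7 (1979), 29--54.

\bibitem{Bos} M. Boshernitzan, \emph{Quantitative recurrence
    results}, Invent. Math. 113 (1993), 617--631.

\bibitem{CL} J.-P. Conze and S. Le Borgne, \emph{Limit law for
    some modified ergodic sums}, Stoch. Dyn. 11 (2011), 107--133.

\bibitem{He} Y. He, \emph{Quantitative recurrence properties and
    strong dynamical Borel--Cantelli lemma for dynamical systems
    with exponential decay of correlations}, arXiv:2410.10211.

\bibitem{HeLV} Y. He, B. Li and S. Velani, \emph{Shrinking targets
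    versus recurrence: a brief survey}, arXiv:2511.02377.

\bibitem{HuangLV} J. Huang, B. Li and S. Velani, \emph{Exponential
    mixing for Gibbs measures on self-conformal sets and
    applications}, arXiv:2504.00632.

\bibitem{Kim} D. H. Kim, \emph{The dynamical Borel--Cantelli lemma
    for interval maps}, Discrete Contin. Dyn. Syst. 17 (2007),
  891--900.

\bibitem{KKP} M. Kirsebom, P. Kunde and T. Persson, \emph{On
    shrinking targets and self-returning points},
  arXiv:2003.01361.

\bibitem{LLSV} J. Levesley, B. Li, D. Simmons and S. Velani,
  \emph{Shrinking targets versus recurrence: the quantitative
    theory}, Mathematika 71 (2025), arXiv:2410.22993.

\bibitem{Persson} T. Persson, \emph{A strong Borel--Cantelli lemma
    for recurrence}, arXiv:2202.07344.

\bibitem{PR} T. Persson and M. Rams, \emph{On shrinking targets
    for piecewise expanding interval maps}, Ergodic Theory Dynam.
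  Systems 37 (2017), 646--663.

\bibitem{PRS} T. Persson and A. Rodriguez Sponheimer, \emph{Strong
    Borel--Cantelli lemmas for recurrence}, arXiv:2502.04272.

\bibitem{Philipp} W. Philipp, \emph{Some metrical theorems in
    number theory}, Pacific J. Math. 20 (1967), 109--127.

\bibitem{RS1} A. Rodriguez Sponheimer, \emph{A recurrence-type
    strong Borel--Cantelli lemma for Axiom~A diffeomorphisms},
  arXiv:2307.12928.

\bibitem{RS2} A. Rodriguez Sponheimer, \emph{Limit laws for
    Poincar\'e recurrence and the shrinking target problem},
  arXiv:2510.12596.

\end{thebibliography}

\end{document}
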